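\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{conjecture}[lemma]{Conjecture}
\newcommand{\ov}{\overline}
\newcommand{\mc}{\mathcal}

\title{Lines in metric spaces: few lines force a large line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two distinct points $x$ and $y$ of a metric space generate a \emph{line}, formed by the points $z$ for which one of $x,y,z$ lies between the other two. According to a conjecture of Chen and Chvátal, a metric space with $n$ points and fewer than $n$ lines has a line containing all its points.

We prove, for all finite metric spaces, that the conjecture holds when ``all its points'' is replaced by ``a fixed positive proportion of its points''. More generally, there is an absolute constant $C$ such that, for every $K\geq 2$, a metric space with $n$ points and at most $Kn$ lines has a line with at least $n/K^C$ points.
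\end{abstract}

\section{Introduction}

Let $M=(V,d)$ be a metric space with $n\geq 2$ points. For points $v_1,\dots,v_k$, not necessarily distinct, we write $[v_1\cdots v_k]$ when $d(v_1,v_k)=\sum_{i<k}d(v_i,v_{i+1})$. The \emph{line generated} by distinct points $x$ and $y$ is
$$\ov{xy}=\{z\in V: [zxy],\ [xzy] \text{ or } [xyz]\},$$
and it is \emph{universal} if it equals $V$. We let $\ell(M)$ be the number of lines and $\lambda(M)$ the number of points of a largest line.

In the Euclidean plane, $n$ points lie on a line or span at least $n$ lines \cite{dbe}. Chen and Chvátal \cite{CC} asked whether the triangle inequality alone accounts for this.

\begin{conjecture}\label{con:cc}
If $\ell(M)<n$, then $\lambda(M)=n$.
\end{conjecture}

One approach has been to restrict the space. The conjecture is known, among other classes, for chordal graphs \cite{chordal}, for distance-hereditary graphs \cite{AK} and for spaces with distances in $\{0,1,2\}$ \cite{Ch12}. Matamala and Zamora \cite{MZ} obtained stronger statements for the last class and for bipartite graphs, by controlling which pairs can generate the same line. See \cite{survey} for a survey.

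A second approach has been to keep all metric spaces and ask for fewer lines. A space without a universal line has $\Omega(\sqrt n)$ lines \cite{ACHKS}, and Huang \cite{Huang} raised this to $\Omega(n^{2/3})$.

In this work we keep all metric spaces and the full number of lines, and we give up a constant factor in the size of the large line.

\begin{theorem}\label{t:main}
There is a constant $C$ such that, for every $K\geq 2$, every metric space $M$ with $n\geq2$ points and $\ell(M)\leq Kn$ satisfies $\lambda(M)\geq n/K^C$.
\end{theorem}

Taking $K=\max\{2,\ell(M)/n\}$ and $c=2^{-C-1}$ gives the following.

\begin{coro}\label{c:main}
There is a constant $c>0$ such that every metric space $M$ with $n\geq 2$ points has a line with more than $cn$ points, or satisfies
$$\ell(M)\geq n\left(\frac{n}{\lambda(M)}\right)^{c}>n.$$
\end{coro}

Thus Conjecture \ref{con:cc} holds whenever $\lambda(M)\leq cn$, and the number of lines is superlinear whenever $\lambda(M)=o(n)$. Counting pairs gives the latter conclusion only for $\lambda(M)=o(\sqrt n)$. Corollary \ref{c:main} is a metric counterpart of the theorem of Beck \cite{Beck} that $n$ points of the plane have $\Omega(n)$ points on a line or span $\Omega(n^2)$ lines. We do not settle Conjecture \ref{con:cc}: the range $cn<\lambda(M)<n$ is left open. Our constant $C$ is very large and has not been optimized.

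Two examples show the limits of Theorem \ref{t:main}. First, the large line need not be almost universal, even when $\ell(M)=n+3$. For $k\geq2$, let $V=\mathbb Z_3\times\{1,\dots,k\}$, with
$$d((i,a),(i,b))=|a-b| \quad\text{and}\quad d((i,a),(i+1,b))=2k+b.$$
If $V_i=\{i\}\times\{1,\dots,k\}$, then the lines are the three sets $V_i\cup V_{i+1}$ and the $n$ sets $\{x\}\cup V_{i+1}$ with $x\in V_i$. Hence $\lambda(M)=2n/3$.

Second, order each line of a finite projective plane arbitrarily. This defines a pseudometric betweenness, in the sense of \cite{ACHKS}, with $n$ lines of about $\sqrt n$ points each. So Theorem \ref{t:main} does not follow from the axioms of betweenness, and its proof has to use the distances.

The proof has two parts. In Section \ref{s:small} we show that a space with $O(n)$ lines, all of them small, contains something resembling a projective plane: about $n$ geodesics with about $\sqrt n$ points each, most pairs of which share at most one point. In Section \ref{s:many} we show that such a family forces one point to lie between two sets of linear size. This second part is an incidence theorem in the spirit of Szemerédi and Trotter \cite{ST}. Related questions on shortest paths in graphs arise in the study of distance preservers; see \cite{CE,Bodwin} and, for recent progress, \cite{CCTY,DP1,DP2}. We use none of those results, and our geodesics need not be unique shortest paths.

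\section{Metric spaces with small lines}\label{s:small}

We use two consequences of the triangle inequality without further mention. The relation $[v_1\cdots v_k]$ passes to subsequences, and it is preserved when a point $z$ with $[v_izv_{i+1}]$ is inserted between $v_i$ and $v_{i+1}$.

A \emph{geodesic} is a set that has an ordering $v_1,\dots,v_k$ with $[v_1\cdots v_k]$. A geodesic is contained in the line generated by any two of its points. We abbreviate $\ell(M)$ and $\lambda(M)$ to $\ell$ and $\lambda$.

For a geodesic $X$ with at least two points and $v\in X$, set
$$R(v,X)=\bigcup_{y\in X\setminus\{v\}}\ov{vy}.$$
The next observation is close to the proof of Lemma 2.2 in \cite{ACHKS}.

\begin{lemma}\label{l:three}
We have $|R(v,X)|\leq 3\lambda$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the ends of $X$, let $z\in\ov{vy}$ with $y\in X\setminus\{v\}$, and let $v'$ be the neighbor of $v$ in $X$ in the direction of $y$. If $[zvy]$, then $[zvv']$. If $[vyz]$, then $[vv'z]$. If $[vzy]$, then $[azb]$. So $R(v,X)$ is covered by $\ov{ab}$ and at most two lines $\ov{vv'}$.
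\end{proof}

It follows that long geodesics can be destroyed by removing few points.

\begin{lemma}\label{l:short}
There is a set $Z$ of at most $13\lambda$ points such that every geodesic disjoint from $Z$ has fewer than $2\sqrt\ell$ points.
\end{lemma}

\begin{proof}
Let $T=\lceil2\sqrt\ell\,\rceil$, and let $Z$ be the union of a maximal family of disjoint geodesics with $T$ points each. Suppose that $|Z|>13\lambda$. As $T\leq\lambda$, the number of pairs $\{v,v'\}$ with $v$ and $v'$ in different members $X$ and $X'$ of the family is $|Z|(|Z|-T)/2>6\lambda|Z|$.

Call such a pair good if $v'\notin R(v,X)$ and $v\notin R(v',X')$. By Lemma \ref{l:three}, at most $3\lambda|Z|$ pairs are not good. Hence some two members $X$ and $X'$ have more than $T^2/2$ good pairs between them. For each of these pairs, $\ov{vv'}\cap(X\cup X')=\{v,v'\}$. So they generate distinct lines and $\ell>T^2/2\geq2\ell$, a contradiction.
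\end{proof}

\subsection{Pairs generating the same line}

We write $xy$ for a pair $\{x,y\}$ of distinct points. A point $z\notin\{x,y\}$ is an \emph{inner point} of $xy$ if $[xzy]$, and an \emph{outer point} if $[zxy]$ or $[xyz]$. A pair is \emph{regular} if it has both an inner point and an outer point.

The following lemma is contained in the classification of generating pairs in \cite[Section 6]{ACHKS} and \cite{Huang}. We include its short proof.

\begin{lemma}\label{l:two}
The union of two regular pairs that generate the same line is a geodesic.
\end{lemma}

\begin{proof}
Any three points of the union form a geodesic, so we may assume that it has four points $p,q,r,s$, with $pr$ a pair at largest distance. Then $[pqr]$ and $[psr]$. If the union is not a geodesic, we must also have $[qps]$ and $[qrs]$. These four equations give positive numbers $\alpha,\beta$ with
$$d(p,q)=d(r,s)=\alpha,\quad d(q,r)=d(s,p)=\beta,\quad d(p,r)=d(q,s)=\alpha+\beta.$$
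Up to symmetry, the two pairs are $pq$ and $rs$, or $pr$ and $qs$.

In the first case, an inner point $z$ of $pq$ has $d(z,r)=d(z,q)+\beta$ and $d(z,s)=d(z,p)+\beta$, so $z\notin\ov{rs}$. In the second case, take an outer point $z$ of $pr$, say with $[prz]$. Then $d(z,q)=d(z,r)+\beta$ and $d(z,s)=d(z,r)+\alpha$, so $z\notin\ov{qs}$. In both cases the two lines differ, a contradiction.
\end{proof}

\begin{lemma}\label{l:pierced}
If some regular pairs generate the same line and have a common inner point $a$, then their union is a geodesic.
\end{lemma}

\begin{proof}
Say that two points $x,y\neq a$ are \emph{comparable} if $[axy]$ or $[ayx]$, and \emph{opposite} if $[xay]$. We first show that any two of the pairs can be written $uv$ and $u'v'$ so that
\begin{equation}\label{e:sides}
[uu'av'v]\quad\text{or}\quad[uu'avv'].
\end{equation}
The argument for this also appears in \cite{Huang}. By Lemma \ref{l:two} the union of the two pairs is a geodesic. Name its points so that $u$ comes first and $u'$ precedes $v'$. If $[uu'v'v]$, the first alternative holds. Otherwise
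$$d(u,v)+d(u',v')=d(u,v')\pm d(u',v),$$
with the minus sign exactly when $v$ strictly precedes $u'$. On the other hand,
$$d(u,v)+d(u',v')=\bigl(d(u,a)+d(a,v')\bigr)+\bigl(d(u',a)+d(a,v)\bigr)\geq d(u,v')+d(u',v).$$
So the sign is plus and $[u'av]$ holds, which gives the second alternative.

Now let $p$ be a point closest to $a$ in the union of all the pairs. By (\ref{e:sides}), each pair has an end $u$ comparable with $p$, and then $[apu]$. Call it the left end. Two left ends $u,u'$ are not opposite, because $d(u,u')\leq d(u,p)+d(p,u')<d(u,a)+d(a,u')$. It follows from (\ref{e:sides}) that the left ends are pairwise comparable, that so are the right ends, and that every left end is opposite to every right end. Listing the left ends by decreasing distance from $a$, and then the right ends by increasing distance from $a$, shows that the union is a geodesic.
\end{proof}

We now show that a positive proportion of all pairs can be covered with a bounded number of geodesics per line.

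\begin{proposition}\label{p:cover}
If $\lambda\leq n/200$, then there is a family of at most $12\ell$ geodesics such that at least $n(n-1)/10-16\lambda\ell$ pairs are contained in a member of the family.
\end{proposition}

\begin{proof}
The \emph{lens} of a pair $xy$ is the set of points $z$ with $\max\{d(z,x),d(z,y)\}\leq d(x,y)$. Since each triple has a longest side, the sizes of the lenses add up to at least $2\binom n2+\binom n3>\frac n3\binom n2$. Call a pair \emph{long} if its lens has at least $n/6$ points. Then at least one fifth of the pairs are long. Moreover, as $7n/6-21\lambda>n$,
\begin{equation}\label{e:seven}
\text{among any seven long pairs, two have lenses sharing more than $\lambda$ points.}
\end{equation}
Fix a line $L$ and consider only the long pairs that generate it. It is enough to cover all but $16\lambda$ of them with $12$ geodesics.

If two of them, $xy$ and $xy'$, share a point, then $\{x,y,y'\}$ is a geodesic and one of the two has an outer point. So the pairs with no outer point are disjoint, and there are at most $\lambda$ of them.

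If $xy$ and $xy'$ have no inner point, then $[yxy']$. A point $z$ in both lenses satisfies $d(y,z)+d(z,y')\leq d(y,x)+d(x,y')=d(y,y')$, so it lies on $\ov{yy'}$. By (\ref{e:seven}), each point of $L$ belongs to at most six pairs with no inner point. So there are at most $3\lambda$ such pairs.

The remaining pairs are regular. Select one of them, $ab$, with $d(a,b)$ minimum, discard all pairs $uv$ with $[uav]$ or $[ubv]$, and repeat until no pair is left. Suppose that $uv$ is selected after $ab$. By Lemma \ref{l:two} the four points form a geodesic. Neither $a$ nor $b$ lies between $u$ and $v$, and $d(u,v)\geq d(a,b)$. So we may name the points so that $[uvab]$, with $v\neq a$. Then $d(u,b)>d(u,v)+d(a,b)$, and the two lenses are disjoint.

By (\ref{e:seven}), at most six pairs are selected, and they contain at most $12$ points. At most $12\lambda$ regular pairs contain one of these points. Each of the other regular pairs has one of them as an inner point, and Lemma \ref{l:pierced} covers these pairs with $12$ geodesics.
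\end{proof}

\subsection{Systems of geodesics}

An \emph{$(N,t,\Gamma)$-system} is a list $X_1,\dots,X_N$ of geodesics with $t$ points each, where $t$ is a power of two, such that
$$\sum_{j=1}^N\max\{|X_i\cap X_j|-1,\,0\}\leq\Gamma\qquad\text{for every }i.$$

\begin{proposition}\label{p:system}
Let $K\geq2$, and suppose that $n\geq K^{24}$, $\ell\leq Kn$ and $\lambda\leq n/(10^4K)$. Then $M$ contains an $(N,t,3\lambda)$-system with $N\geq n/(50K)$ and $t^2\geq n/K^{24}$.
\end{proposition}

\begin{proof}
Remove the set $Z$ of Lemma \ref{l:short}. The resulting subspace has at least $0.99n$ points. Its lines are traces of lines of $M$, so it has at most $Kn$ lines, each with at most $\lambda$ points. Proposition \ref{p:cover}, applied to this subspace, gives at most $12Kn$ geodesics $P_i$ covering at least $n^2/12$ pairs. Each has at most $h=2\sqrt{Kn}$ points.

Assign each covered pair to one $P_i$ that contains it. This defines edge-disjoint graphs $G_i$ with vertex sets $P_i$. Let
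$$q=\frac{n}{300Kh}=\frac{\sqrt n}{600K^{3/2}}\geq1.$$
In each $G_i$, repeatedly delete vertices of degree less than $q$. At most $12Kn\cdot hq=n^2/25$ edges are lost in total, so at least $n^2/25$ remain. As each graph has at most $h^2/2=2Kn$ edges, the number $N$ of nonempty graphs left is at least $n/(50K)$.

Let $t$ be the largest power of two with $t\leq q$. Then $t^2\geq n/(1200^2K^3)\geq n/K^{24}$. In each nonempty graph $G_i$ choose a set $X_i$ of $t$ vertices.

Fix $i$ and $v\in X_i$. If $X_j$ contains $v$ and another point $y$ of $X_i$, then $P_j\subseteq\ov{vy}\subseteq R(v,X_i)$. The point $v$ has at least $q$ neighbors in $G_j$, and these neighborhoods are disjoint for different $j$. By Lemma \ref{l:three} there are at most $3\lambda/q$ such indices $j$. Summing over $v\in X_i$, we get
$$\sum_{j:\,|X_i\cap X_j|\geq2}|X_i\cap X_j|\leq \frac{3\lambda t}{q}\leq3\lambda,$$
as required.
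\end{proof}

\section{Metric spaces with many geodesics}\label{s:many}

In this section we prove the following result, which makes no assumption on lines. Throughout, we fix
$$\beta=2^{-80},\qquad \eta=2^{-81},\qquad D=2^{83}.$$

\begin{theorem}\label{t:hub}
Let $0<\rho\leq1/2$. Suppose that a metric space with $n$ points contains an $(N_0,t_0,\Gamma)$-system with
$$t_0^2\geq\rho n,\qquad t_0\geq\rho^{-D},\qquad N_0\geq\rho^{-D}\Gamma.$$
Then there are a point $w$ and sets $A,B$, each with at least $\rho^Dn$ points, such that $[awb]$ for all $a\in A$ and $b\in B$.
\end{theorem}

The idea is to take a $1$-Lipschitz function that increases almost as fast as possible along short pieces of many geodesics. Following these pieces, we find a point $w$ that is almost on half of the geodesics. Then the same function, or the distance from $w$, does even better on other short pieces. This is possible only if there was no error to begin with.

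\subsection{An extremal subsystem}

A \emph{subsystem} is obtained by keeping some members of the given system and replacing them by subsets of a common size, again a power of two. It is a system with the same $\Gamma$. Note that $\Gamma\geq t_0-1\geq1$. As is usual when looking for an expanding substructure (see \cite{KS}), we maximize a normalized density. Among the subsystems with at least $\Gamma$ members, choose one that maximizes
$$N^\eta t^3/\sigma,$$
where $N$ is the number of members, $t$ is their size, and $\sigma$ is the size of their union $S$. Until the end of the proof of Theorem \ref{t:hub}, $X_1,\dots,X_N$ denotes this subsystem.

By the Cauchy--Schwarz inequality,
$$\frac{(Nt)^2}{\sigma}\leq\sum_{i,j}|X_i\cap X_j|\leq N^2+N\Gamma\leq2N^2,$$
so $t^2/\sigma\leq2$. Comparison with the original system gives $(N/N_0)^\eta\,(t/t_0)\,(t^2/\sigma)\geq\rho$. The three factors are at most $1$, $1$ and $2$. Therefore $N\geq(\rho/2)^{1/\eta}N_0$ and $t\geq\rho t_0/2$, and
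\begin{equation}\label{e:size}
t^2\geq\rho\sigma,\qquad \sigma\geq t^2/2\geq\rho^3n/8.
\end{equation}

Let $\delta_i=2^{-i-7}$ for $i\geq1$, so that $\sum_i\delta_i=1/128$ and $\beta=\delta_1^{10}$. Let $J=\lceil\log_2(1/\rho)\rceil$, so that $\rho^9\leq\delta_J\leq\rho$. Since $D\geq2/\eta+126$, the lower bounds on $N$ and $t$ imply
\begin{equation}\label{e:room}
\Gamma\leq\delta_J^{14}N,\qquad t\geq16\,\delta_J^{-2}.
\end{equation}

\begin{lemma}\label{l:expand}
Let $\alpha N\geq\Gamma$, and let $\tau t\geq1$ be a power of two. If at least $\alpha N$ members have at least $\tau t$ points each in a set $Y$, then $|Y|\geq\alpha^\eta\tau^3\sigma$. In particular, a subset of $S$ with at least $\beta\sigma$ points is disjoint from fewer than $N/4$ members.
\end{lemma}

\begin{proof}
Keep $\tau t$ points of $Y$ in each of these members. This gives a subsystem whose union lies in $Y$, and the first statement follows from maximality. For the second, let $Y$ be the complement of the subset in $S$, take $\alpha=1/4$ and $\tau=1$, and note that $4^{-\eta}=2^{-\beta}>1-\beta$.
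\end{proof}

\subsection{Potentials and windows}

A \emph{potential} is a function $\varphi:V\to\mathbb R$ with $|\varphi(x)-\varphi(y)|\leq d(x,y)$ for all $x,y$. The \emph{slack} from $x$ to $y$ is the reduced length familiar from shortest path algorithms,
$$s_\varphi(x,y)=d(x,y)+\varphi(x)-\varphi(y).$$
It is nonnegative, and $s_\varphi(x,z)\leq s_\varphi(x,y)+s_\varphi(y,z)$, with equality when $[xyz]$.

A \emph{window} of $X_i$ is a set of $r=t/16$ consecutive points of $X_i$, ordered in one of the two directions. Its slack is the slack from its first point to its last point.

\begin{proposition}\label{p:growth}
Let $\varphi$ be a potential, and suppose that at least $N/4$ members have a window of slack at most $\theta$. Then there is a point $w$ such that both sets
$$A(w)=\{a\in S:s_\varphi(a,w)\leq\theta\},\qquad B(w)=\{b\in S:s_\varphi(w,b)\leq\theta\}$$
have more than $\beta\sigma$ points.
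\end{proposition}

\begin{proof}
Let $\mc W$ be a list containing one such window for each of these members. Let $\deg(v)$ be the number of windows of $\mc W$ that contain $v$, and consider the probability distribution $\pi(v)=\deg(v)/(|\mc W|r)$ on $S$. Say that $v$ is \emph{$i$-heavy} if $\pi(v)\geq\delta_i/\sigma$.

A \emph{step of type $i$} from a point $v$ is made as follows. Choose uniformly a window $W\in\mc W$ containing $v$, cut it into $1/\delta_i$ consecutive blocks of $\delta_ir$ points, and move to a uniformly chosen point $v'$ of the block that follows the block of $v$. If $v$ is in the last block, we use the first block and say that the step \emph{wraps}. The block sizes we need are integers by (\ref{e:room}).

If $v$ has distribution $\pi$, then $W$ is uniform in $\mc W$ and $v$ is uniform in $W$. Hence $v'$ also has distribution $\pi$, and the step wraps with probability $\delta_i$. Give the step cost $0$ if it wraps, and cost $s_\varphi(v,v')$ otherwise. The slacks across two consecutive blocks of $W$ add up to at most $2\theta$, so the expected cost is at most $2\delta_i\theta$.

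Start from a point $v_{J+1}$ with distribution $\pi$. For $i=J+1,J,\dots,1$, make a step of type $i$ from $v_i$ to a point $v_{i-1}$, and let $W_i$ be the window used. Let $\mc E$ be the event that no step wraps, the total cost is at most $\theta$, and $v_i$ is $i$-heavy for each $1\leq i\leq J$. The point $v_i$ fails to be $i$-heavy with probability at most $\delta_i$. Using Markov's inequality for the cost, which is zero if $\theta=0$, we get
\begin{equation}\label{e:likely}
\Pr(\mc E)\geq1-\tfrac1{128}-\tfrac1{64}-\tfrac1{128}=\tfrac{31}{32}.
\end{equation}
When $\mc E$ occurs, $v_0\in B(v_{J+1})$.

\begin{claim}\label{cl:small}
If $\pi(w)>0$ and $|B(w)|\leq\beta\sigma$, then $\Pr(\mc E\mid v_{J+1}=w)\leq1/4$.
\end{claim}

To prove the claim, set $B_0=B(w)$ and define, for $i=1,\dots,J$:
\begin{itemize}
\item $\mc W_i$, the list of windows of $\mc W$ with at least $\delta_i^2r$ points in $B_{i-1}$;
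\item $B_i$, the set of $i$-heavy points $v$ lying in more than $\delta_i\deg(v)$ windows of $\mc W_i$.
\end{itemize}
We show by induction that
\begin{equation}\label{e:shrink}
|B_{i-1}|\leq\delta_i^{10}\sigma\quad\text{and}\quad|\mc W_i|\leq\delta_i^{14}N\qquad(1\leq i\leq J).
\end{equation}
The first inequality holds for $i=1$ by hypothesis. Assume that it holds for $i$. If the second one failed, then (\ref{e:room}) and Lemma \ref{l:expand}, with $\alpha=\delta_i^{14}$ and $\tau=\delta_i^2/16$, would give
$$|B_{i-1}|\geq\delta_i^{14\eta}\,2^{-12}\delta_i^6\,\sigma\geq\delta_i^9\sigma,$$
a contradiction. Next, counting incidences between $B_i$ and $\mc W_i$ gives $\delta_i\pi(B_i)\leq|\mc W_i|/|\mc W|\leq4\delta_i^{14}$. As the points of $B_i$ are $i$-heavy, $|B_i|\leq4\delta_i^{12}\sigma\leq\delta_{i+1}^{10}\sigma$. This proves (\ref{e:shrink}).

Now condition on $v_{J+1}=w$, and consider the sequence of statements
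$$W_J\in\mc W_J,\quad v_{J-1}\in B_{J-1},\quad W_{J-1}\in\mc W_{J-1},\quad\dots,\quad W_1\in\mc W_1,\quad v_0\in B_0.$$
If $\mc E$ occurs, the last statement is true. So the first one is true, or a false statement is followed by a true one. Thus $\mc E$ implies one of the following:
\begin{enumerate}
\item[(i)] for some $i\leq J$, $W_i\notin\mc W_i$ and $v_{i-1}\in B_{i-1}$;
\item[(ii)] for some $i<J$, $v_i$ is $i$-heavy, $v_i\notin B_i$ and $W_i\in\mc W_i$;
\item[(iii)] $v_J$ is $J$-heavy and $W_J\in\mc W_J$.
\end{enumerate}
For a given $i$, each of (i) and (ii) has probability at most $\delta_i$, by the definitions of $\mc W_i$ and $B_i$. Together they contribute at most $1/64$.

For (iii), condition also on $W_{J+1}=W$. Each point of $W$ is chosen as $v_J$ with probability at most $2/(\delta_Jr)$, and a $J$-heavy point has degree at least $\delta_J|\mc W|r/\sigma$. By the definition of a system, (\ref{e:room}) and (\ref{e:shrink}),
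$$\sum_{W'\in\mc W_J}|W\cap W'|\leq|\mc W_J|+\Gamma\leq2\delta_J^{14}N.$$
Using (\ref{e:size}) and $\delta_J\leq\rho$, the probability of (iii) is therefore at most
$$\frac{2}{\delta_Jr}\cdot\frac{\sigma}{\delta_J|\mc W|r}\cdot2\delta_J^{14}N\leq2^{12}\delta_J^{12}\frac{\sigma}{t^2}\leq2^{12}\delta_J^{11}\leq\frac18.$$
This proves Claim \ref{cl:small}.

By the claim and (\ref{e:likely}), the points $w$ with $|B(w)|\leq\beta\sigma$ have total $\pi$-measure at most $1/24$. Reversing all windows and replacing $\varphi$ by $-\varphi$ preserves $\pi$ and the slacks of the windows, and it exchanges $A(w)$ with $B(w)$. So the points with $|A(w)|\leq\beta\sigma$ also have measure at most $1/24$. Any other point has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hub}]
Let $\theta\geq0$ be the least number for which there is a potential $\varphi$ such that at least $N/4$ members have a window of slack at most $\theta$. The minimum exists, because there are finitely many windows and the potentials vanishing at a fixed point form a compact set. Fix such a $\varphi$, and take $w$, $A=A(w)$ and $B=B(w)$ from Proposition \ref{p:growth}. By (\ref{e:size}), both sets have at least $\beta\rho^3n/8\geq\rho^Dn$ points.

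For all $a\in A$ and $b\in B$ we have $s_\varphi(a,b)\leq2\theta$, and
\begin{equation}\label{e:detour}
d(a,w)+d(w,b)-d(a,b)=s_\varphi(a,w)+s_\varphi(w,b)-s_\varphi(a,b)\leq2\theta.
\end{equation}
So it only remains to prove that $\theta=0$.

By Lemma \ref{l:expand}, at least $N/2$ members meet both $A$ and $B$. Let $X$ be one of them, let $a\in X\cap A$ and $b\in X\cap B$, and name the ends $x,y$ of $X$ so that $[xaby]$. Consider the potential $\psi=d(w,\cdot)$. From $d(w,y)\geq d(a,y)-d(a,w)$ and (\ref{e:detour}) we obtain
$$s_\psi(b,y)=d(b,y)+d(w,b)-d(w,y)\leq d(a,w)+d(w,b)-d(a,b)\leq2\theta.$$
In the same way, $s_\psi(a,x)\leq2\theta$.

Hence $X$ is covered by three segments, from $a$ to $x$, from $a$ to $b$ and from $b$ to $y$, each of slack at most $2\theta$ for $\varphi$ or for $\psi$. One of them has at least $t/3$ points, so it contains five disjoint windows. As slack is additive along $X$, one of these windows has slack at most $2\theta/5$.

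The potentials $\varphi$ and $\psi$ do not depend on $X$. So for one of them, at least $N/4$ members have a window of slack at most $2\theta/5$. Minimality gives $\theta\leq2\theta/5$, that is, $\theta=0$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $C=48D+24$. Suppose that $\ell\leq Kn$ and $\lambda<n/K^C$. As $\lambda\geq2$, we have $n>K^C$. Proposition \ref{p:system} applies, and with $\rho=K^{-24}$ it gives an $(N_0,t_0,3\lambda)$-system such that
$$t_0^2\geq\rho n\geq K^{48D}=\rho^{-2D}\qquad\text{and}\qquad\frac{N_0}{3\lambda}\geq\frac{K^C}{150K}\geq\rho^{-D}.$$
Take $w$, $A$ and $B$ from Theorem \ref{t:hub}. Since $|A|\geq\rho^Dn>1$, there is a point $a\in A$ different from $w$. The line $\ov{aw}$ contains $B$. Therefore $\lambda\geq\rho^Dn=n/K^{24D}>n/K^C$, a contradiction.
\end{proof}

\end{document}
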